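\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}^*}
\newcommand{\dist}{\operatorname{dist}}

\title[Multiplicative self-affine sponges]{A SHORT PROOF OF THE DIMENSION FORMULAS FOR MULTIPLICATIVE SELF-AFFINE SPONGES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix integers $m_1\geq\dots\geq m_d\geq2$ and $q\geq2$. Brunet computed the Hausdorff and Minkowski dimensions of the sponges obtained by requiring the digits of a point, read along each geometric progression of ratio $q$, to form a sequence in a given closed set. We give a short proof of his formulas and of his variational principle, including the description and uniqueness of the optimal measure. All values of $d$ are treated at once, with no distinction of cases. The proof rests on a telescoping identity which the optimal measure satisfies at every point. Integrating it against a measure solves the variational problem, and integrating over scales gives the upper bound for the Hausdorff dimension.
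\end{abstract}

\maketitle

\noindent The following notation is used throughout. We write $\log$ for the logarithm in base $m_d$ and $\ln$ for the natural one.

\medskip
\noindent\begin{tabular}{ll}
\hline
$\Sigma$, $\Omega$, $X_\Omega$ & Symbolic space, a closed subset of it, and the associated sponge\\
$I$, $I(s)$, $\rho$ & $\{i\in\NN:q\nmid i\}$, $\{i\in I:i\leq s\}$, and $(q-1)/q$\\
$x|_{J_i}$ & The sequence $(x_i,x_{qi},x_{q^2i},\dots)$\\
$\theta_k$ & $\ln m_d/\ln m_k$\\
$B_T(x)$ & Open ball of centre $x$ and radius $m_d^{-T}$\\
$\chi_n$, $w_n$, $c_n$ & The $n$-th digit, its weight, and $w_n-w_{n+1}$ (Section \ref{21})\\
$z|_n$, $\Gamma_n$ & The word $\chi_1(z)\cdots\chi_n(z)$, and the set of these words for $z\in\Omega$\\
$\beta_n$ & Partition of $\Omega$ according to $z|_n$\\
$\PP_\mu$ & Product measure on $X_\Omega$ built from a measure $\mu$ on $\Omega$\\
$t$, $\nu$ & Solution of \eqref{rec}, and the optimal measure \eqref{nu}\\
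\hline
\end{tabular}

\section{Introduction}

Let $d\geq1$, $q\geq2$ and $m_1\geq\dots\geq m_d\geq2$ be integers. Put $\mathcal A_k=\{0,\dots,m_k-1\}$ and
\[
\Sigma=(\mathcal A_1\times\dots\times\mathcal A_d)^{\NN}.
\]
A point of $\Sigma$ is written $x=(x_\kappa)_{\kappa\geq1}$ with $x_\kappa=(x^1_\kappa,\dots,x^d_\kappa)$. It codes the point
\[
\psi(x)=\Big(\sum_{\kappa\geq1}x^k_\kappa\,m_k^{-\kappa}\Big)_{1\leq k\leq d}
\]
of the torus $\mathbb T^d$. When the bases are equal, the Hausdorff and Minkowski dimensions of a set coded by a subshift agree, by a theorem of Furstenberg \cite{Fur}. With unequal bases they usually differ. This was found by Bedford \cite{Bed} and McMullen \cite{McM} for Sierpi\'nski carpets, and Kenyon and Peres \cite{KP} extended their formulas to sponges.

We equip $\Sigma$ with the ultrametric $\dist(x,y)=\max\{m_k^{-\kappa}:x^k_\kappa\neq y^k_\kappa\}$, for $x\neq y$. With $\theta_k=\ln m_d/\ln m_k$, the open ball of radius $m_d^{-T}$ is the approximate cube
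\[
B_T(x)=\{y\in\Sigma:\ y^k_\kappa=x^k_\kappa\text{ whenever }\kappa\leq\theta_kT\}.
\]
The map $\psi$ preserves both dimensions (Lemma \ref{torus}), so we may stay in $\Sigma$. Given a nonempty closed set $\Omega\subset\Sigma$, the object of study is
\[
X_\Omega=\{x\in\Sigma:\ x|_{J_i}\in\Omega\text{ for all }i\in I\},
\]
where $I=\{i\in\NN:q\nmid i\}$ and $x|_{J_i}=(x_i,x_{qi},x_{q^2i},\dots)$. No invariance of $\Omega$ is assumed.

For $d=1$ these sets were introduced by Kenyon, Peres and Solomyak \cite{KPS}, in answer to a question of Fan, Liao and Ma \cite{FLM}. Peres, Schmeling, Seuret and Solomyak \cite{PSSS} replaced the powers of $q$ by a semigroup generated by several primes, and other variants appear in \cite{BHL,BHLL}. The case $d\geq2$ is due to Brunet \cite{Bru}. His main theorem states that
\[
\dim_H(X_\Omega)=\max_\mu\,\dim_H(\PP_\mu)=\frac{q-1}{q}\log_{m_d}t_\varnothing .
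\]
Here the $\PP_\mu$ are product measures, the maximum is attained at a unique explicit $\mu$, and $t_\varnothing$ comes from a nonlinear system on a tree. He also expresses $\dim_H(\PP_\mu)$ and $\dim_M(X_\Omega)$ as series. His proof sorts the progressions into classes described by $2d-3$ integer parameters. For the upper bound, it expands the mass of a ball as a product of nested sums, regroups the factors, and applies a lemma of Kenyon and Peres \cite[Lemma 4.1]{KP} to the resulting averages.

We reprove all of these statements without those computations. List the digits of a point of $\Omega$ in the order in which they become visible as the scale decreases. The problem is then described by a tree and a sequence of weights $w_n$. If $g_n$ denotes the conditional information carried by the $n$-th digit, the optimal measure satisfies
\[
\sum_{n\geq1}w_n\,g_n(z)=\log t_\varnothing\qquad\text{for \emph{every} }z\in\Omega .
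\]
Since the terms are nonnegative, the upper bound follows by exchanging a sum and an integral; see \eqref{oneline}. The dimension of $\PP_\mu$ comes from a single $L^2$ estimate, with no truncation and no remainder term.

Several ingredients are borrowed. The measures $\PP_\mu$ come from \cite{KPS}, and so does the overall strategy, which goes back to \cite{McM}. The ordering of the digits is Brunet's. He introduces it in \cite[Section 3.2]{Bru}, after computing $\dim_H(\PP_\mu)$, to write down the optimal measure. Once the digits are ordered, the setting is closest to that of \cite{PSSS}. Our recursion \eqref{rec}, its solution by monotone iteration, the measure \eqref{nu} and the shape of our series are those of that paper, with other weights, and our identity is a pointwise form of the telescoping of entropies in \cite[Lemma 6.3]{PSSS}. Averaging over scales is used in \cite{KPS,PSSS}, and averaging against $dT/T$ is the idea behind the lemma of \cite{KP} mentioned above. In those arguments the mass of a ball is first rewritten through differences of bounded averages, which are then shown to cancel. The pointwise identity removes that step.

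Section \ref{2} contains the whole proof, for every $d$. In Section \ref{3} we only change notation, to recover the formulas as they are written in \cite{Bru}. The appendix recalls two standard facts about dimension. Statements of \cite{Bru} are numbered as in the arXiv version. We do not revisit its side discussion of the Ledrappier--Young formula, on which the dimension formulas do not depend.

\section{The proof in any dimension}\label{2}

\subsection{The measures $\PP_\mu$ and their local dimensions}\label{21}

For $1\leq k\leq d$ and $r\geq0$, give the digit $z\mapsto z^k_{r+1}$ the \emph{weight} $\theta_kq^{-r}$. Enumerate all the digits as $\chi_1,\chi_2,\dots$ by nonincreasing weight, breaking ties arbitrarily, and call the weights
\[
1=w_1\geq w_2\geq\cdots .
\]
They form $d$ geometric sequences, so $\sum_n\sqrt{w_n}<\infty$. Set $w_0=1$ and $c_n=w_n-w_{n+1}$. Since $w_n=\sum_{l\geq n}c_l$, any sequence $a_n\geq0$ satisfies
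\begin{equation}\label{abel}
\sum_{n\geq1}w_na_n=\sum_{n\geq1}c_n(a_1+\dots+a_n).
\end{equation}

Write $z|_n=\chi_1(z)\cdots\chi_n(z)$ and $\Gamma_n=\{z|_n:z\in\Omega\}$, with $\Gamma_0=\{\varnothing\}$. The sets $\Gamma_n$ are the levels of a tree $\Gamma$ in which every vertex has between $1$ and $m_1$ children. As $\Omega$ is closed, its points correspond exactly to the infinite branches of $\Gamma$. The cylinders $[u]=\{z\in\Omega:z|_n=u\}$, $u\in\Gamma_n$, form a partition $\beta_n$ of $\Omega$.

Every positive integer is uniquely of the form $q^ri$ with $i\in I$ and $r\geq0$. Hence $x\mapsto(x|_{J_i})_{i\in I}$ identifies $X_\Omega$ with $\Omega^I$. For a Borel probability measure $\mu$ on $\Omega$, let $\PP_\mu$ be the measure on $X_\Omega$ under which the $x|_{J_i}$ are independent with law $\mu$.

Put $I(s)=\{i\in I:i\leq s\}$ and $\rho=(q-1)/q$. The condition $q^ri\leq\theta_kT$ reads $i\leq T\theta_kq^{-r}$, so
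\begin{equation}\label{ball}
B_T(x)=\big\{y:\ \chi_n(y|_{J_i})=\chi_n(x|_{J_i})\text{ for all }n\geq1\text{ and }i\in I(Tw_n)\big\}.
\end{equation}
Thus in each $x|_{J_i}$ the ball prescribes an initial segment of the digits $\chi_n$. Define, for $z$ in the support of $\mu$,
\[
g_n(z)=-\log\frac{\mu[z|_n]}{\mu[z|_{n-1}]}\geq0 .
\]
Independence and \eqref{ball} give, for $x$ in the support of $\PP_\mu$,
\begin{equation}\label{mass}
F_T(x):=-\log\PP_\mu(B_T(x))=\sum_{n\geq1}\ \sum_{i\in I(Tw_n)}g_n(x|_{J_i}).
\end{equation}
Finally let $H^\mu(\beta_n)=-\sum_{u\in\Gamma_n}\mu[u]\log\mu[u]$, which is the integral of $g_1+\dots+g_n$. By \eqref{abel},
\begin{equation}\label{S}
S(\mu):=\rho\sum_{n\geq1}c_nH^\mu(\beta_n)=\rho\sum_{n\geq1}w_n\int g_n\,d\mu .
\end{equation}

\begin{theorem}\label{local}
For every Borel probability measure $\mu$ on $\Omega$, we have $F_T/T\to S(\mu)$ $\PP_\mu$-almost surely as $T\to\infty$. Thus $\PP_\mu$ is exact dimensional and $\dim_H(\PP_\mu)=S(\mu)$.
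\end{theorem}

\begin{proof}
Conditioning on $\beta_{n-1}$ shows that $\int g_n^2\,d\mu\leq K^2$, where $K^2=m_1\max_{0<p\leq1}p(\log p)^2$. The number $\#I(s)=\lfloor s\rfloor-\lfloor s/q\rfloor$ is at most $s$, and differs from $\rho s$ by at most $\min(1,s)\leq\sqrt s$. Since variances of independent variables add,
\[
\Big\|\sum_{i\in I(s)}g_n(x|_{J_i})-\rho s\int g_n\,d\mu\Big\|_{L^2(\PP_\mu)}\leq2K\sqrt s\qquad(s>0).
\]
Take $s=Tw_n$ and sum over $n$. By \eqref{mass} and \eqref{S},
\[
\|F_T-TS(\mu)\|_{L^2(\PP_\mu)}\leq2K\sqrt T\sum_{n\geq1}\sqrt{w_n}=O(\sqrt T).
\]
We conclude as in the classical second moment proof of the strong law of large numbers. The series $\sum_l(F_{l^2}/l^2-S(\mu))^2$ has finite expectation, so $F_{l^2}/l^2\to S(\mu)$ almost surely. As $F_T$ is nondecreasing in $T$ and $(l+1)^2/l^2\to1$, the convergence holds along all $T$. The value of $\dim_H(\PP_\mu)$ follows from Lemma \ref{billingsley}.
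\end{proof}

\subsection{The optimal measure and the lower bound for $\dim_H(X_\Omega)$}\label{22}

Sums of the form $\sum_at_{ua}$ run over the children $ua$ of $u$ in $\Gamma$. Let $b_n=m_k$ if $\chi_n$ is a digit of the $k$-th coordinate, and put $R_n=\sum_{l>n}w_l\log b_l$. In each coordinate, the weights listed after position $n$ form a geometric sequence of ratio $1/q$ whose first term is at most $w_n$. Hence $R_n\leq2d\,w_n\log m_1$.

\begin{lemma}\label{tree}
There is a unique bounded family $(t_u)_{u\in\Gamma}$ of numbers $t_u\geq1$ such that
\begin{equation}\label{rec}
t_u=\Big(\sum_at_{ua}\Big)^{w_{n+1}/w_n}\qquad(u\in\Gamma_n,\ n\geq0).
\end{equation}
It satisfies $w_n\log t_u\leq R_n$ for $u\in\Gamma_n$.
\end{lemma}

\begin{proof}
Let $t^{(L)}$ equal $1$ on the levels $n\geq L$, and define it by \eqref{rec} on the levels $L-1,\dots,0$. Since $R_n=w_{n+1}\log b_{n+1}+R_{n+1}$, downward induction on $n$ gives
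\[
0\leq w_n\log t^{(L)}_u\leq w_n\log t^{(L+1)}_u\leq R_n .
\]
So $t^{(L)}$ increases to a solution $t$, and $t\leq m_1^{2d}$. If $t'\geq1$ is another bounded solution, put $\varepsilon_n=w_n\max_{u\in\Gamma_n}|\log(t_u/t'_u)|$. Then $\varepsilon_n\leq\varepsilon_{n+1}$ by \eqref{rec}, while $\varepsilon_n\to0$. Hence $t'=t$.
\end{proof}

Let $\nu$ be the probability measure on $\Omega$ with transition probabilities
\begin{equation}\label{nu}
\frac{\nu[ua]}{\nu[u]}=\frac{t_{ua}}{\sum_{a'}t_{ua'}}=\frac{t_{ua}}{t_u^{\,w_n/w_{n+1}}}\qquad(u\in\Gamma_n).
\end{equation}
It has full support. Writing $g_n^\nu$ for the function $g_n$ attached to $\nu$, we can restate \eqref{nu} as
\[
w_n\,g^\nu_n(z)=w_{n-1}\log t_{z|_{n-1}}-w_n\log t_{z|_n}.
\]
These terms telescope, and $w_n\log t_{z|_n}\to0$. We obtain the identity on which the rest depends:
\begin{equation}\label{key}
\sum_{n\geq1}w_n\,g^\nu_n(z)=\log t_\varnothing\qquad\text{for every }z\in\Omega .
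\end{equation}

\begin{proposition}\label{optimal}
For every Borel probability measure $\mu$ on $\Omega$ we have $S(\mu)\leq\rho\log t_\varnothing$, with equality if and only if $\mu=\nu$. In particular $\dim_H(X_\Omega)\geq\dim_H(\PP_\nu)=\rho\log t_\varnothing$.
\end{proposition}

\begin{proof}
By \eqref{abel}, identity \eqref{key} says that $-\sum_nc_n\log\nu[z|_n]=\log t_\varnothing$. Integrating against $\mu$, we find
\[
\rho\log t_\varnothing-S(\mu)=\rho\sum_{n\geq1}c_n\sum_{u\in\Gamma_n}\mu[u]\log\frac{\mu[u]}{\nu[u]} .
\]
Each inner sum is a relative entropy. It is nonnegative, and vanishes exactly when $\mu$ and $\nu$ agree on $\beta_n$. Since $c_n>0$ for infinitely many $n$, the total vanishes exactly when $\mu=\nu$. The last assertion follows from Theorem \ref{local}.
\end{proof}

\subsection{The upper bound for $\dim_H(X_\Omega)$}\label{23}

\begin{theorem}\label{main}
For every $x\in X_\Omega$,
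\[
\liminf_{T\to\infty}\frac{-\log\PP_\nu(B_T(x))}{T}\leq\rho\log t_\varnothing .
\]
Consequently
\[
\dim_H(X_\Omega)=\max_\mu\,\dim_H(\PP_\mu)=\frac{q-1}{q}\log_{m_d}t_\varnothing,
\]
and $\nu$ is the only measure at which the maximum is attained.
\end{theorem}

\begin{proof}
Use \eqref{mass} with $\mu=\nu$. The nonnegative term $g^\nu_n(x|_{J_i})$ is present in $F_T(x)$ exactly when $T\geq i/w_n$, and for $T\leq U$ only indices $i\leq U$ occur. So for every $U>1$, by \eqref{key},
\begin{equation}\label{oneline}
\int_1^U\frac{F_T(x)}{T}\,\frac{dT}{T}
\leq\sum_{i\in I(U)}\sum_{n\geq1}g^\nu_n(x|_{J_i})\int_{i/w_n}^\infty\frac{dT}{T^2}
=\log t_\varnothing\sum_{i\in I(U)}\frac1i .
\end{equation}
The last sum is $\rho\ln U+O(1)$. If $F_T(x)/T\geq s$ for all large $T$, the left side is at least $s\ln U-O(1)$, whence $s\leq\rho\log t_\varnothing$. This proves the first assertion. Lemma \ref{billingsley} then gives $\dim_H(X_\Omega)\leq\rho\log t_\varnothing$, and Theorem \ref{local} and Proposition \ref{optimal} give the rest.
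\end{proof}

\subsection{The Minkowski dimension}\label{24}

\begin{theorem}\label{mink}
The Minkowski dimension of $X_\Omega$ exists, and
\[
\dim_M(X_\Omega)=\rho\sum_{n\geq1}c_n\log\#\Gamma_n .
\]
\end{theorem}

\begin{proof}
Let $\mathcal N_T$ be the number of distinct balls $B_T$ meeting $X_\Omega$. By \eqref{ball}, such a ball amounts to a free choice, for each $i\in I$, of a word in $\Gamma_{n(i)}$, where $n(i)=\#\{n\geq1:i\leq Tw_n\}$. Hence
\[
\frac{\log\mathcal N_T}{T}=\sum_{n\geq1}\frac{\#I(Tw_n)}{T}\,\log\frac{\#\Gamma_n}{\#\Gamma_{n-1}} .
\]
The $n$-th term lies in $[0,w_n\log m_1]$, and $\#I(Tw_n)/T\to\rho w_n$. Dominated convergence and \eqref{abel} finish the proof.
\end{proof}

\begin{proposition}\label{equal}
Let $n_1<n_2<\cdots$ be the indices $n\geq1$ with $w_n>w_{n+1}$. Then $\dim_H(X_\Omega)=\dim_M(X_\Omega)$ if and only if, for each $l$, all the vertices of $\Gamma_{n_l}$ have the same number of descendants in $\Gamma_{n_{l+1}}$.
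\end{proposition}

\begin{proof}
We have $H^\mu(\beta_n)\leq\log\#\Gamma_n$, with equality exactly when $\mu$ is uniform on $\beta_n$. By \eqref{S} and Theorems \ref{local}, \ref{main} and \ref{mink}, the dimensions therefore agree if and only if some $\mu$ is uniform on every $\beta_{n_l}$. This means that the uniform distributions on the sets $\Gamma_{n_l}$ are consistent with one another, which is the stated condition.
\end{proof}

\section{Explicit forms of the formulas}\label{3}

It remains to see that the statements above are those of \cite{Bru}. The ball of index $n$ used there prescribes $\theta_kT+O(1)$ digits of the $k$-th coordinate, with $T=n/\theta_1$. It thus lies between $B_{T+C}$ and $B_{T-C}$ for a constant $C$, and both families of balls give the same dimensions and the same upper and lower local dimensions.

\subsection{The two-dimensional case}\label{31}

Write $(x_\kappa,y_\kappa)$ for the letters. Put $\gamma=\theta_1$, and let $j\geq0$ be the integer with $q^j\leq1/\gamma<q^{j+1}$. The digit $y_p$ has weight $q^{1-p}$ and the digit $x_p$ has weight $\gamma q^{1-p}$, so we may take the order
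\[
y_1,\ \dots,\ y_{j+1},\ x_1,\ y_{j+2},\ x_2,\ y_{j+3},\ x_3,\ \dots
\]
Let $\mathcal P_{k,p}$ be the partition of $\Omega$ according to $x_1,\dots,x_k$ and $y_1,\dots,y_p$. Subtracting consecutive weights turns \eqref{S} into
\begin{align*}
\dim_H(\PP_\mu)={}&(q-1)^2\sum_{p=1}^j\frac{H^\mu(\mathcal P_{0,p})}{q^{p+1}}
+(q-1)(1-q^j\gamma)\sum_{p>j}\frac{H^\mu(\mathcal P_{p-j-1,p})}{q^p}\\
&+(q-1)(q^{j+1}\gamma-1)\sum_{p>j}\frac{H^\mu(\mathcal P_{p-j,p})}{q^{p+1}} .
\end{align*}
Replacing each $H^\mu(\mathcal P)$ by $\log\#\mathcal P$ gives $\dim_M(X_\Omega)$. These are Theorems 2.2 and 2.11 of \cite{Bru}.

Two steps of \eqref{rec} from a vertex $u\in\Gamma_{j+2k}$ with $k\geq1$, and $j+2$ steps from the root, give
\[
t_u^{\,q^{j+1}\gamma}=\sum_y\Big(\sum_xt_{uyx}\Big)^{q^j\gamma},\qquad
t_\varnothing=\sum_{y_1}\Big(\cdots\Big(\sum_{y_{j+1}}\Big(\sum_{x_1}t_{y_1\cdots y_{j+1}x_1}\Big)^{q^j\gamma}\Big)^{1/q}\cdots\Big)^{1/q},
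\]
with $j$ exponents $1/q$ in the second formula. These are the system and the number $t_\varnothing$ of \cite[Section 2.3]{Bru}. The range of the solution, its uniqueness and the product formula for $\nu$ are the case $d=2$ of Corollary \ref{nested} below, with $N=j+2$ and $w_N=\gamma$.

If $q^j\gamma<1$ the weights are distinct. Proposition \ref{equal} then says that the two dimensions agree exactly when vertices of $\Gamma$ on the same level have the same number of children. This is the criterion of \cite[Proposition 2.12]{Bru}. If $q^j\gamma=1$, digits of equal weight have to be taken together, as the next example shows.

\begin{example}
Take $m_1=4$ and $m_2=q=2$, so that $y_2$ and $x_1$ both have weight $1/2$. Let $\Omega$ consist of the three sequences with $(y_2,x_1)\in\{(0,0),(0,1),(1,0)\}$ and all other digits zero. By Proposition \ref{equal} and Theorem \ref{mink}, both dimensions equal $\frac14\log_23$. Yet the number of choices for $x_1$ depends on $y_2$. So the second condition listed in \cite[Proposition 2.12]{Bru} is not necessary in this boundary case.
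\end{example}

\subsection{The higher dimensional cases}\label{32}

Define integers $p_1\geq\dots\geq p_d=0$ by $q^{p_k}\leq1/\theta_k<q^{p_k+1}$. For $p\geq1$, the digits with weight in $(q^{-p},q^{1-p}]$ are the $z^k_{p-p_k}$ with $p_k<p$, and their weights are $q^{1-p+p_k}\theta_k$. We call this set of digits the $p$-th block.

By \eqref{ball}, the number of $i\in I$ for which $B_T$ prescribes exactly $\chi_1,\dots,\chi_n$ is $\rho c_nT+O(1)$. The coefficients $\delta^{s,t}_p$ of \cite[Section 3.2]{Bru} are defined as these same limiting frequencies, indexed block by block. Each is attached to the partition given by the prescribed digits, which is $\beta_n$. Hence Theorems \ref{local} and \ref{mink} are Theorems 3.1 and 3.4 of \cite{Bru}. (In the latter, the cardinalities should be read with their logarithms.)

The first $p_1+1$ blocks contain $N=\sum_{k=1}^d(p_1+1-p_k)$ digits. The last of these blocks, and every later one, contains exactly one digit of each coordinate. Therefore
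\begin{equation}\label{period}
w_{n+d}=w_n/q\qquad(n>N-d).
\end{equation}
Put $\omega_n=w_n/w_{n-1}$ for $n\geq2$, and $\lambda=w_N/w_{N+1}$.

\begin{corollary}\label{nested}
Let $v\in\Gamma_N$. On the set formed by $v$ and its descendants at the levels $N+\ell d$, $\ell\geq1$, the family $t$ is the unique solution with values in $\big[1,m_d^{\,d/((q-1)w_N)}\big]$ of
\[
t_u^{\,\lambda}=\sum_{a_1}\Big(\sum_{a_2}\cdots\Big(\sum_{a_d}t_{ua_1\cdots a_d}\Big)^{\omega_N}\cdots\Big)^{\omega_{N-d+2}} .
\]
Moreover
\[
t_\varnothing=\sum_{a_1}\Big(\sum_{a_2}\cdots\Big(\sum_{a_N}t_{a_1\cdots a_N}\Big)^{\omega_N}\cdots\Big)^{\omega_2},
\]
and for $z\in\Omega$ and $\ell\geq0$, with $\sigma_n=\sum_at_{(z|_{n-1})a}$,
\[
\nu[z|_{N+\ell d}]=\frac{t_{z|_N}}{t_\varnothing}\prod_{n=2}^N\sigma_n^{\omega_n-1}\
\prod_{k=1}^\ell\Bigg(\frac{t_{z|_{N+kd}}}{t_{z|_{N+(k-1)d}}^{\,\lambda}}\prod_{p=2}^d\sigma_{N+(k-1)d+p}^{\,\omega_{N-d+p}-1}\Bigg).
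\]
\end{corollary}

\begin{proof}
The first two formulas are \eqref{rec} applied $d$ times and $N$ times, the exponents being identified by \eqref{period}. For the third, \eqref{nu} gives $\nu[z|_L]=\prod_{n\leq L}t_{z|_n}/\sigma_n$. Substitute $\sigma_1=t_\varnothing$, then $\sigma_{n+1}=t_{z|_n}^{\,\lambda}$ at the levels $n=N+kd$, and $t_{z|_n}=\sigma_{n+1}^{\omega_{n+1}}$ at the other levels $n\geq1$.

Let $n=N+\ell d$. A digit $z^k_{r+1}$ listed after position $n$ has $r\geq\ell+1$, and it contributes $q^{-r}$ to $R_n$. So $R_n\leq dq^{-\ell}/(q-1)$, while $w_n=q^{-\ell}w_N$. Lemma \ref{tree} now gives the stated range. Conversely, any solution in that range extends by \eqref{rec} to the intermediate levels and to the ancestors of $v$. The extension is a bounded solution of \eqref{rec} for the closed set $[v]$ in place of $\Omega$, so it is unique by Lemma \ref{tree}.
\end{proof}

The coefficients called $\delta_1,\dots,\delta_N$ in \cite{Bru} are $\rho c_1,\dots,\rho c_{N-1}$ and $\rho w_N$. It follows that the exponents $\omega_2,\dots,\omega_N$ defined there are ours, and that the remaining constants there are
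\[
\omega_1=\rho,\qquad \frac1{q\delta_N}=\frac1{(q-1)w_N},\qquad \frac{q\delta_N}{\omega_1\cdots\omega_{N-d+1}}=\frac{qw_N}{w_{N-d+1}}=\lambda .
\]
Thus Corollary \ref{nested}, Proposition \ref{optimal} and Theorem \ref{main} give Theorems 3.2 and 3.3 of \cite{Bru}. For $d=2$ they give Lemma 2.6, Proposition 2.7 and Theorem 2.8 of that paper.

\appendix
\section{Two standard lemmas}

The first is Billingsley's lemma; see \cite[Proposition 2.3]{Fal} for the Euclidean version.

\begin{lemma}\label{billingsley}
Let $P$ be a Borel probability measure on $\Sigma$, let $E\subset\Sigma$ be Borel, and put $D(x)=\liminf_{T\to\infty}-T^{-1}\log P(B_T(x))$.
\begin{enumerate}
\item If $P(E)>0$ and $D\geq s$ almost everywhere on $E$, then $\dim_H(E)\geq s$.
\item If $D\leq s$ everywhere on $E$, then $\dim_H(E)\leq s$.
\end{enumerate}
In particular, if $D=s$ almost everywhere, then $\dim_H(P):=\inf\{\dim_H(E):P(E)=1\}=s$.
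\end{lemma}

\begin{proof}
(1) Let $0<s'<s$. There are $T_0$ and a set $E'\subset E$ of positive measure such that $P(B_T(x))\leq m_d^{-s'T}$ for $x\in E'$ and $T\geq T_0$. Any sufficiently small set $V$ meeting $E'$ then has outer measure at most $(\operatorname{diam}V)^{s'}$. Hence $\mathcal H^{s'}(E')\geq P(E')>0$.

(2) Let $s'>s$ and $\delta>0$. The balls $B$ with $\operatorname{diam}B\leq\delta$ and $P(B)\geq(\operatorname{diam}B)^{s'}$ cover $E$. Two balls are nested or disjoint, and each ball lies in only finitely many others. So the maximal balls of this family form a disjoint cover of $E$, for which $\sum(\operatorname{diam}B)^{s'}\leq1$. Hence $\mathcal H^{s'}(E)\leq1$.
\end{proof}

\begin{lemma}\label{torus}
A set $E\subset\Sigma$ and its image $\psi(E)$ have the same Hausdorff dimension, and the same upper and lower Minkowski dimensions.
\end{lemma}

\begin{proof}
For fixed $T>0$, the images of the balls $B_T$ are the closed boxes of a grid with sides $m_k^{-\lfloor\theta_kT\rfloor}\in[m_d^{-T},m_1m_d^{-T}]$. So $\psi$ is Lipschitz, and the preimage of a set of diameter at most $m_d^{-T}$ is covered by $3^d$ balls $B_T$. Covers can therefore be transferred in both directions, at the cost of bounded factors in their diameters and cardinalities.
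\end{proof}

\end{document}
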